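\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\gd}{gd}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\g}{\gamma}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\numberwithin{equation}{section}

\begin{document}

\title{The sharp collar theorem under integral curvature bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The collar theorem bounds the width of the tubular neighborhood of a simple closed geodesic in terms of its length and a pointwise lower bound for the curvature. Buser and Rodr\'iguez recently proved it for complete orientable surfaces. We remove the pointwise bound and the orientability. For every nondecreasing function $\Phi$ that tends to $0$ at $0$ we determine the optimal width in terms of the length and of $\int\Phi(K_-)\,dA$. This gives explicit sharp inequalities for the $L^p$ norms of the negative part of the curvature and for the total amount of curvature below $-k^2$. We also find all cases of equality in the pointwise theorem.
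\end{abstract}

\maketitle

\section{Introduction}

Consider a simple closed geodesic $\g$ of length $L(\g)$ on a complete Riemannian surface $S$ with Gauss curvature $K$. Our surfaces are smooth and connected, need not be orientable, and have no boundary unless we say so. For small $d>0$ the set
\[
C(d)=\{x\in S \mid \dist(x,\g)<d\}
\]
is an open annulus if $\g$ is two-sided and an open M\"obius band if $\g$ is one-sided. As in \cite{BR}, the \emph{width} $d_\g\in(0,\infty]$ of the collar is the supremum of those $d$ for which all $C(d')$, $0<d'\le d$, have this topological type.

Let $S_\g$ be the result of cutting $S$ along $\g$. Its boundary curves have length $\ell(\g)$, where $\ell(\g)=L(\g)$ in the two-sided case and $\ell(\g)=2L(\g)$ in the one-sided case. Compact disks, annuli and M\"obius bands will be called \emph{exceptional}, and $\g$ is \emph{admissible} if no component of $S_\g$ is exceptional. Small hemispheres and narrow flat bands show why such a condition is needed. On an orientable surface it says that $\g$ is homotopically nontrivial and $S$ is not a torus.

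For orientable $S$ with $K\ge-k^2$, $k>0$, and admissible $\g$, the collar theorem reads
\begin{equation}\label{eq:old}
\sinh\Big(\frac k2\,L(\g)\Big)\sinh(kd_\g)\ge1 .
\end{equation}
It goes back to Keen \cite{Ke} and Randol \cite{Ra} in constant curvature and to Chavel and Feldman \cite{CF} in pinched negative curvature. Buser \cite{Bu} proved it for compact surfaces with $K\ge -k^2$, and Buser and Rodr\'iguez \cite[Theorem 1.1]{BR} for complete ones.

Inequality \eqref{eq:old} sees only the infimum of $K$. A tiny region of very negative curvature anywhere on $S$ makes it almost empty. The purpose of this paper is to find the best bound that takes the size of such regions into account. We begin with the simplest case. Write $t_\pm=\max\{\pm t,0\}$ and $\gd t=\arctan\sinh t$, with $\gd\infty=\pi/2$.

\begin{theorem}\label{t:a}
Let $\g$ be an admissible geodesic on a complete surface $S$. Then, for every $k>0$,
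\begin{equation}\label{eq:a}
\gd\Big(\frac k2\,\ell(\g)\Big)+\gd(kd_\g)\ \ge\ \frac\pi2-\frac12\int_S(K+k^2)_-\,dA .
\end{equation}
\end{theorem}

If $K\ge-k^2$, the integral vanishes and we recover \eqref{eq:old}.

To state the general result, call a nondecreasing function $\Phi:[0,\infty)\to[0,\infty]$ a \emph{gauge} if $\lim_{\kappa\to0}\Phi(\kappa)=\Phi(0)=0$. No convexity is required. Put
\[
\cE_\Phi(S)=\int_S\Phi(K_-)\,dA .
\]
For $u\ge0$ and $r,\la,\mu>0$ define
\begin{gather*}
V(u)=\inf_{\kappa>0}\frac{\Phi(\kappa)+u}{\kappa},\qquad
h(r)=\inf_{b>0}\frac1b\Big(\frac{r^2}2+\int_0^bV(u)\,du\Big),\\
H(\la,\mu)=\int_0^{\pi/2}h\Big(\min\Big\{\frac{\la}{\cos\theta},\frac{\mu}{\sin\theta}\Big\}\Big)\,d\theta ,
\end{gather*}
and for $\ell>0$ and $0\le E<\infty$ let
\begin{equation}\label{eq:w}
w_\Phi(\ell,E)=\sup_{\la,\mu>0}\frac{\big(2H(\la,\mu)-\la\ell-E\big)_+}{2\mu}\in[0,\infty].
\end{equation}

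\begin{theorem}\label{t:b}
Let $\Phi$ be a gauge and $S$ a complete surface with $\cE_\Phi(S)\le E$. Every admissible geodesic $\g$ on $S$ satisfies
\[
d_\g\ge w_\Phi(\ell(\g),E).
\]
\end{theorem}

This is optimal for every gauge. Even when several integrals are bounded at once, nothing more can be said about the width than what Theorem \ref{t:b} gives for their linear combinations:

\begin{theorem}\label{t:c}
Let $\Phi_1,\dots,\Phi_n$ be gauges, $\ell>0$ and $E_1,\dots,E_n\ge0$. Assume that
\[
w^*=\sup_{c_1,\dots,c_n>0}w_{\sum c_i\Phi_i}\Big(\ell,\sum c_iE_i\Big)
\]
is finite. For any $\ell'>\ell$, $E_i'>E_i$ and $d>w^*$ there is a complete cylinder $S$ with an admissible geodesic $\g$ such that
\[
L(\g)=\ell',\qquad \cE_{\Phi_i}(S)\le E_i'\quad(1\le i\le n),\qquad d_\g\le d .
\]
If all $\Phi_i(\kappa)=o(\kappa)$ as $\kappa\to0$, such examples also exist on every closed surface of negative Euler characteristic.
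\end{theorem}

For $n=1$ we have $w^*=w_{\Phi_1}(\ell,E_1)$, since replacing $\Phi$ by $c\Phi$ replaces $h(r)$ by $c\,h(r/c)$. The function $w_\Phi$ is convex, hence continuous in the interior of the set where it is finite. There it is exactly the infimum of the possible widths. In particular, \eqref{eq:a} is sharp for every length and every positive bound on the integral. The same is true of the following special case.

\begin{theorem}\label{t:d}
Let $1<p<\infty$ and $G_p(a)=\int_0^a(\cos\theta)^{-\frac{2p-2}{2p-1}}\,d\theta$. If $\g$ is an admissible geodesic on a complete surface $S$, then
\[
\int_SK_-^p\,dA\ \ge\ \Big(\frac{2p}{2p-1}\Big)^{p}\min_{0\le a\le\pi/2}
\bigg(\frac{G_p(a)^{2p-1}}{(\ell(\g)/2)^{2p-2}}+\frac{G_p(\frac\pi2-a)^{2p-1}}{d_\g^{\,2p-2}}\bigg).
\]
\end{theorem}

The remaining exponents are degenerate. For $\Phi(\kappa)=\kappa$ we have $h=1$, so that $w_\Phi=\infty$ for $E<\pi$ and $w_\Phi=0$ for $E\ge\pi$. For $\Phi(\kappa)=\kappa^p$ with $0<p<1$ we have $h=0$, and by Theorem \ref{t:c} there is no collar theorem.

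The estimates for pairs of geodesics and for half-collars in \cite[Theorems 1.2--1.4]{BR} have the following counterparts.

\begin{theorem}\label{t:e}
Let $S$ and $\g$ be as in Theorem \ref{t:b}. If $\eta$ is an admissible geodesic disjoint from $\g$ and not homotopic to $\g^{\pm1}$, then
\[
\dist(\g,\eta)\ge w_\Phi(\ell(\g),E)+w_\Phi(\ell(\eta),E).
\]
A closed curve that meets $\g$ and cannot be homotoped into $\g$ has length at least $2w_\Phi(\ell(\g),E)$.
\end{theorem}

\begin{theorem}\label{t:f}
Let $S$ be a complete surface with $\cE_\Phi(S)\le E$, other than a sphere or a projective plane. If the simple closed geodesic $\g$ bounds an open disk $D$, then $C(d)\setminus D$ is homeomorphic to $\mathbb S^1\times[0,1)$ for $0<d\le w_\Phi(L(\g),E)$.
\end{theorem}

In Section \ref{s:impr} we add the optimal width for surfaces with $K\le0$. We also show that for $K\ge-k^2$ equality in \eqref{eq:a} occurs only on once-punctured tori and Klein bottles of constant curvature.

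Integral curvature bounds have a long history in comparison geometry; see Gallot \cite{Ga} and Petersen and Wei \cite{PW}. Petersen, Shteingold and Wei \cite{PSW} and Chahine \cite{Ch} use them to bound the volume of tubes around geodesics, but we know of no earlier bound of this kind for the width of a collar. For collar theorems on hyperbolic cone-surfaces and in a fixed conformal class we refer to \cite{DP} and \cite{BE}.

As in \cite{Bu} and \cite[Section 4]{BR}, we reduce the problem to the length of a geodesic arc orthogonal to $\g$. Those papers estimate this length with Toponogov's theorem, which needs a pointwise bound. Its place is taken here by Proposition \ref{p:main}. The proof of that proposition integrates along normal geodesics as in Heintze and Karcher \cite{HK}, over a contact set as in the Alexandrov--Bakelman--Pucci method of Cabr\'e \cite{Ca} and Brendle \cite{Br}. No decomposition into Y-pieces is needed.

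The lower bounds are proved in Section \ref{s:proof} and their optimality in Section \ref{s:sharp}.

\section{Background and technical results}

Fix a gauge $\Phi$. It is finite near $0$, so $V$ is finite. As an infimum of nonnegative increasing affine functions, $V$ is nonnegative, nondecreasing, concave and continuous on $[0,\infty)$. The formula
\[
h(r)=\inf_{b>0}\Big(\frac r{2b}+\int_0^1V(rbm)\,dm\Big)
\]
shows that $h$ has the same properties on $(0,\infty)$. Consequently
\begin{equation}\label{eq:scale}
V(tu)\ge tV(u),\qquad H(t\la,t\mu)\ge tH(\la,\mu)\qquad(0<t\le1).
\end{equation}
The function $H$ is symmetric, and the monotonicity of $h$ gives
\begin{equation}\label{eq:Hmin}
H(\la,\mu)=\min_{0\le a\le\pi/2}\bigg(\int_0^ah\Big(\frac\la{\cos\theta}\Big)d\theta+\int_0^{\pi/2-a}h\Big(\frac\mu{\cos\theta}\Big)d\theta\bigg).
\end{equation}

The function $h$ enters through an inequality for Jacobi fields.

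\begin{lemma}\label{l:jacobi}
Let $K$ be continuous on $[0,\tau]$ and let $J''+KJ=0$, with $J>0$ on $(0,\tau]$ and $J'(\tau)\ge0$. Put $m=(\min J')_+$. Then $m\le J(\tau)/\tau$ and, for every $r>0$,
\[
h(r)J'(\tau)\le\int_0^\tau\Phi(K_-)J\,dt+rJ(\tau)+mV\Big(\frac{rm}{J(\tau)}\Big).
\]
\end{lemma}

\begin{proof}
The bound for $m$ follows from $J(0)\ge0$. We may assume that $q=J'(\tau)>0$. Let $t_0$ be the last time at which $J'=m$, so that $J'\ge0$ on $[t_0,\tau]$, and put $\beta=r/J(\tau)$. By the definition of $V$ we have $-KV(u)\le K_-V(u)\le\Phi(K_-)+u$ for $u\ge0$. Hence
\[
J''\,V(\beta J')\le\Phi(K_-)J+\beta JJ'\quad\text{on }[t_0,\tau],
\]
and integration gives
\[
\frac1\beta\int_{\beta m}^{\beta q}V(u)\,du\le\int_0^\tau\Phi(K_-)J\,dt+\frac12\,rJ(\tau).
\]
Taking $b=\beta q$ in the definition of $h$, we get
\[
q\,h(r)\le\frac12\,rJ(\tau)+\frac1\beta\int_0^{\beta q}V(u)\,du .
\]
The lemma follows from these two inequalities and $\frac1\beta\int_0^{\beta m}V\le mV(\beta m)$.
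\end{proof}

By a \emph{geodesically bordered surface} we mean a complete surface $F$ whose boundary is a finite nonempty union of closed geodesics. An \emph{orthogonal arc} in $F$ is an embedded geodesic arc that meets $\partial F$ exactly at its two endpoints, and at right angles.

Let $\rho=\dist(\cdot,\partial F)$. For an interior point $x$ let $\Sigma_x$ be the set of unit initial vectors of the shortest connections from $x$ to $\partial F$. The point $x$ is \emph{critical} if $0$ lies in the convex hull of $\Sigma_x$. The critical points form a closed set that stays away from $\partial F$, and $\rho$ is proper. Thus there is a smallest critical value $d(F)>0$, where $d(F)=\infty$ if there is no critical point. By the isotopy lemma of Grove and Shiohama (see \cite{Gr}) there is a homeomorphism
\begin{equation}\label{eq:product}
\{\rho<d(F)\}\cong\partial F\times[0,d(F))
\end{equation}
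which is the identity on $\partial F$ and turns $\rho$ into the second coordinate. The next lemma plays the role of \cite[Lemma 4.2]{BR}.

\begin{lemma}\label{l:arc}
If $F$ is not a compact disk and $d=d(F)<\infty$, then $F$ contains an orthogonal arc of length $2d$.
\end{lemma}

\begin{proof}
Let $x$ be critical with $\rho(x)=d$. Distinct shortest connections from $x$ to $\partial F$ meet only at $x$. So two opposite vectors in $\Sigma_x$ give the required arc.

Suppose there are no such vectors. Then $0$ is an interior point of the convex hull of the compact set $\Sigma_x$, and by the first variation formula $x$ is a strict local maximum of $\rho$. For a small closed disk $D$ about $x$, the set $D\setminus\{x\}$ lies in one component $Z\cong\mathbb S^1\times[0,d)$ of $\{\rho<d\}$. Take $t$ with $\max_{\partial D}\rho<t<d$. The connected set $Z\cap\{\rho>t\}$ meets $D$ and misses $\partial D$, so it lies in $D$. Hence $Z\cup\{x\}=(Z\cap\{\rho\le t\})\cup D$ is compact and open, and therefore equals $F$. Thus $F$ is the one-point compactification of $Z$, which is a disk.
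\end{proof}

\section{An integral comparison argument}

\begin{definition}
A \emph{right-angled surface} is a complete surface $P$ with compact nonempty boundary, each component of which is a closed geodesic or a geodesic polygon with all inner angles $\pi/2$. The edges and vertices of the polygons are the \emph{sides} and \emph{corners} of $P$.
\end{definition}

The boundary of $P$ is locally convex, so shortest curves in $P$ are geodesics. A geodesic arc in $P$ either lies in $\partial P$ or meets it at most at its endpoints.

\begin{proposition}\label{p:main}
Let $P$ be a right-angled surface that is not a compact disk, and assign a weight $\la_c>0$ to each side $c$. Let $c_v,c_v'$ denote the sides at the corner $v$. Then
\[
\sum_vH(\la_{c_v},\la_{c_v'})\le\cE_\Phi(P)+\sum_c\la_cL(c).
\]
\end{proposition}

For $\Phi(\kappa)=\kappa$ and $\la_c\to0$ this bounds the sum of the exterior angles by $\int K_-\,dA$, as the theorems of Gauss--Bonnet and Cohn-Vossen do.

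\begin{proof}
\emph{Step 1: a family of geodesics.}
If $P$ is compact, it is not simply connected, and we let $T$ be a shortest noncontractible closed curve. This is a simple closed geodesic which lies in the interior or is a boundary component. In both cases it misses the sides. Let $N$ be the set of unit normal vectors of $T$ that point into $P$, and put $\e_c=0$.

If $P$ is not compact, fix $R>0$ and let $T$ be a point at distance at least $R$ from $\partial P$. Let $N$ be the circle of unit vectors at $T$, and put $\e_c=R^{-1}V(\la_c/R)$.

We give $N$ its natural arc length $d\nu$. For $\nu\in N$ let $\eta_\nu(t)=\exp(t\nu)$. Let $J_\nu$ solve $J''+KJ=0$ along $\eta_\nu$, with $(J(0),J'(0))$ equal to $(1,0)$ in the first case and to $(0,1)$ in the second. The map $(\nu,t)\mapsto\eta_\nu(t)$ has Jacobian $|J_\nu(t)|$.

\emph{Step 2: the contact set of a side.}
Parametrize a side by arc length, $c:[0,L]\to P$, and put $f(s)=\dist(c(s),T)$. Let $U_c$ be the set of those $\nu$ for which $\eta_\nu$ runs in the interior of $P$ for $0<t<\tau(\nu)$ and then meets $c$ transversally at a point $c(s(\nu))$ with $0<s(\nu)<L$. Define $\theta(\nu)\in(-\pi/2,\pi/2)$ by $\sin\theta=\langle\dot\eta_\nu(\tau),\dot c(s)\rangle$. The set $U_c$ is open, and $\tau,s,\theta$ are smooth on it. Differentiating $\eta_\nu(\tau)=c(s)$ and the formula for $\sin\theta$, and using that $\dot c$ is parallel, we find
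\begin{equation}\label{eq:jac}
\Big|\frac{ds}{d\nu}\Big|=\frac{|J_\nu(\tau)|}{\cos\theta},\qquad\Big|\frac{d\theta}{d\nu}\Big|=|J_\nu'(\tau)| .
\end{equation}
Let $A_c$ consist of the $\nu\in U_c$ such that $\tau(\nu)=f(s(\nu))$ and $s(\nu)$ minimizes $s\mapsto f(s)-s\sin\theta(\nu)$ on $[0,L]$. This set is closed in $U_c$.

Suppose that $|\vartheta|<\pi/2$ and that $f(s)-s\sin\vartheta$ attains its minimum at $s_0\in(0,L)$. Any shortest geodesic from $T$ to $c(s_0)$ is an $\eta_\nu$ with $\nu\in U_c$. It minimizes
\begin{equation}\label{eq:functional}
L(\eta)-s\sin\vartheta
\end{equation}
among all curves $\eta$ from $T$ to a variable point $c(s)$. The first variation gives $\theta(\nu)=\vartheta$. Hence $\nu\in A_c$, and the shortest geodesic is unique because its final direction is determined. In particular, $\nu\mapsto s(\nu)$ is injective on $A_c$.

We claim that for $\nu\in A_c$
\begin{equation}\label{eq:signs}
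J_\nu>0\ \text{ on }(0,\tau],\qquad J_\nu'(\tau)\ge0 .
\end{equation}
Since $\eta_\nu$ is shortest, $J_\nu>0$ on $(0,\tau)$. Take the second variation of \eqref{eq:functional} with the endpoints moving at constant speed on $T$ and $c$. There are no boundary terms, and since $\eta_\nu$ is transversal to $c$, the normal component of the variation at $\tau$ is arbitrary. Thus the index form
\[
\mathcal I(\xi,\xi)=\int_0^\tau(\xi'^2-K\xi^2)\,dt
\]
is nonnegative on all smooth functions $\xi$, subject only to $\xi(0)=0$ when $T$ is a point. For these functions $\mathcal I(J_\nu,\xi)=J_\nu'(\tau)\xi(\tau)$. If $J_\nu(\tau)=0$, then $\mathcal I(J_\nu,J_\nu)=0$, so $J_\nu$ lies in the kernel of $\mathcal I$ and also $J_\nu'(\tau)=0$. This is impossible. Hence $J_\nu(\tau)>0$, and $\mathcal I(J_\nu,J_\nu)\ge0$ completes the proof of \eqref{eq:signs}.

\emph{Step 3: the angles that occur.}
Choose for each corner one shortest geodesic from it to $T$. Let $\pi/2-a_0$ and $\pi/2-a_1$ be the angles which the side $c$ forms with these geodesics at $c(0)$ and $c(L)$. Then $a_0,a_1\in[0,\pi/2]$, and the two numbers obtained in this way at any one corner add up to $\pi/2$. By the first variation formula,
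\[
f(s)\le f(0)-s\sin a_0+o(s),\qquad f(L-s)\le f(L)-s\sin a_1+o(s)
\]
as $s\to0^+$. So for $-a_0<\vartheta<a_1$ the minimum of $f(s)-s\sin\vartheta$ is not attained at an endpoint. By Step 2,
\begin{equation}\label{eq:onto}
\theta(A_c)\supset(-a_0,a_1).
\end{equation}

\emph{Step 4: integration.}
For $\nu\in A_c$ apply Lemma \ref{l:jacobi} with $r=\la_c/\cos\theta$. If $P$ is compact, then $m=0$. Otherwise $m\le J_\nu(\tau)/R$, and $V(r/R)\le V(\la_c/R)/\cos\theta$ by \eqref{eq:scale}. In both cases
\[
h\Big(\frac{\la_c}{\cos\theta}\Big)J_\nu'(\tau)\le\int_0^\tau\Phi(K_-)J_\nu\,dt+(\la_c+\e_c)\frac{J_\nu(\tau)}{\cos\theta}.
\]
Integrate over $A_c$. The area formula, together with \eqref{eq:jac}, \eqref{eq:onto} and the injectivity of $s$, yields
\[
\int_{-a_0}^{a_1}h\Big(\frac{\la_c}{\cos\theta}\Big)d\theta\le\int_{A_c}\int_0^{\tau(\nu)}\Phi(K_-)J_\nu\,dt\,d\nu+(\la_c+\e_c)L(c).
\]
Now sum over the sides. The sets $A_c$ are pairwise disjoint. Distinct shortest geodesics from $T$ have no common interior point, so $(\nu,t)\mapsto\eta_\nu(t)$ is injective for $\nu\in\bigcup A_c$ and $0<t<\tau(\nu)$. Hence the double integrals add up to at most $\cE_\Phi(P)$. On the left, split each integral at $0$ and group the pieces by corners. By \eqref{eq:Hmin}, the corner $v$ contributes at least $H(\la_{c_v},\la_{c'_v})$. Finally, in the noncompact case $\e_c\to0$ as $R\to\infty$.
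\end{proof}

\section{Proof of Theorems \ref{t:a}, \ref{t:b} and \ref{t:d}--\ref{t:f}}\label{s:proof}

We write $w=w_\Phi$. This function is nonincreasing in both variables.

\begin{proposition}\label{p:arc}
Let $F$ be a non-exceptional geodesically bordered surface with $\cE_\Phi(F)\le E$. Let $g$ be an orthogonal arc whose endpoints lie on boundary components, possibly equal, of lengths $\ell$ and $\ell'$. Then
\[
L(g)\ge w(\ell,E)+w(\ell',E).
\]
\end{proposition}

\begin{proof}
Cutting along $g$ produces one or two right-angled surfaces, with four corners in all. If $F$ is compact, the cut raises the Euler characteristic by one. So a single disk would mean $\chi(F)=0$, and two disks would mean $\chi(F)=1$. As $F$ is not exceptional, some piece $P$ is not a compact disk. We apply Proposition \ref{p:main} to $P$, with weight $\mu$ on the copies of $g$.

\emph{Case 1: $g$ separates $F$.} Both endpoints lie on the same boundary component. The piece $P$ has two corners and two sides, of lengths $L(g)$ and $\ell_1<\ell$. Hence
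\begin{equation}\label{eq:case1}
2H(\la,\mu)\le\cE_\Phi(P)+\la\ell_1+\mu L(g)
\end{equation}
for all $\la,\mu>0$, and so $L(g)\ge2w(\ell_1,E)\ge 2w(\ell,E)$.

\emph{Case 2: $g$ does not separate, and its endpoints lie on the same boundary component.} Now
\begin{equation}\label{eq:case2}
4H(\la,\mu)\le E+\la\ell+2\mu L(g),
\end{equation}
and so $L(g)\ge2w(\ell/2,E/2)\ge 2w(\ell,E)$.

\emph{Case 3: $g$ joins different boundary components.} Then $g$ does not separate, and for all $\la,\la',\mu>0$
\begin{equation}\label{eq:case3}
2H(\la,\mu)+2H(\la',\mu)\le E+\la\ell+\la'\ell'+2\mu L(g).
\end{equation}
Given $\la,\mu,\la',\mu'>0$, put
\[
y=\frac{2H(\la,\mu)-\la\ell-E}{2\mu},\qquad y'=\frac{2H(\la',\mu')-\la'\ell'-E}{2\mu'} .
\]
Letting one of the weights $\la,\la'$ in \eqref{eq:case3} tend to $0$ shows that $L(g)\ge y$ and $L(g)\ge y'$. By symmetry we may assume that $t=\mu/\mu'\le1$. Using \eqref{eq:case3} with the weights $\la,t\la',\mu$, and then \eqref{eq:scale}, we get
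\[
2\mu L(g)\ge2\mu y+t\big(2H(\la',\mu')-\la'\ell'\big)\ge2\mu(y+y').
\]
Thus $L(g)\ge y_++y'_+$, and it remains to take the supremum.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:b} and \ref{t:f}]
Let $F$ be a component of $S_\g$, with $\g$ admissible. Lemma \ref{l:arc} and Proposition \ref{p:arc} give $d(F)\ge w(\ell(\g),E)$. Regluing the products \eqref{eq:product} shows that $C(d)$ is an open interval bundle over $\g$ for $0<d\le\min_Fd(F)$. Hence
\begin{equation}\label{eq:dF}
d_\g\ge\min_Fd(F)\ge w(\ell(\g),E).
\end{equation}
For Theorem \ref{t:f} apply the same argument to $F=S\setminus D$, which is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:e}]
Cut $S$ along $\g$ and $\eta$. A shortest connection between them is an orthogonal arc joining two different boundary components of a piece $F$. If $F$ were exceptional, it would be an annulus. If both geodesics are two-sided, they would then be homotopic. If one is one-sided, cutting along the other alone would leave a M\"obius band. Both are excluded, so Proposition \ref{p:arc} applies.

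For the second assertion we may assume that $d=w(\ell(\g),E)>0$. Since $C(d)$ deformation retracts onto $\g$, the curve must leave $C(d)$ and return to $\g$.
\end{proof}

For the explicit cases put
\[
Q(x,y)=\sup_{\la,\mu>0}\big(H(\la,\mu)-\la x-\mu y\big).
\]
For $0<y<\infty$, the inequality $y\ge w(\ell,E)$ is equivalent to $E\ge2Q(\ell/2,y)$. Theorems \ref{t:a} and \ref{t:d} are trivial if $d_\g$ or the curvature integral is infinite, so we only have to compute $Q$.

\begin{proof}[Proof of Theorem \ref{t:a}]
For $\Phi(\kappa)=(\kappa-k^2)_+$ we have $\Phi(K_-)=(K+k^2)_-$,
\[
V(u)=\min\{u/k^2,1\},\qquad h(r)=\min\{r/k,1\}.
\]
Put $a=\gd(kx)$ and $b=\gd(ky)$, so that $\int_0^ad\theta/\cos\theta=kx$, and likewise for $b$. The integrand of $H$ is at most $\la/(k\cos\theta)$ on $[0,a]$, at most $\mu/(k\sin\theta)$ on $[\pi/2-b,\pi/2]$, and at most $1$ elsewhere. Hence
\[
H(\la,\mu)\le\la x+\mu y+(\pi/2-a-b)_+ .
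\]
If $a+b\le\pi/2$, equality holds for $\la=k\cos a$ and $\mu=k\cos b$. Since always $Q\ge0$, we get $Q(x,y)=(\pi/2-a-b)_+$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:d}]
For $\Phi(\kappa)=\kappa^p$, elementary minimization gives $V(u)=p\,(u/(p-1))^{(p-1)/p}$ and $h(r)=Mr^\alpha$, where
\[
\alpha=\frac{2p-2}{2p-1},\qquad M^{2p-1}=p^p\Big(\frac{2p-1}{2(p-1)^2}\Big)^{p-1}.
\]
By \eqref{eq:Hmin},
\[
Q(x,y)=\sup_{\la,\mu>0}\ \min_{0\le a\le\pi/2}\Big(M\la^\alpha G_p(a)-\la x+M\mu^\alpha G_p\big(\tfrac\pi2-a\big)-\mu y\Big).
\]
The expression is continuous, convex in $a$ and concave in $(\la,\mu)$. By the minimax theorem we may exchange the supremum and the minimum. The result follows from
\[
\sup_{\la>0}\big(M\la^\alpha G-\la x\big)=\frac12\Big(\frac{2p}{2p-1}\Big)^p\,\frac{G^{2p-1}}{x^{2p-2}} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{t:c}}\label{s:sharp}

We first find Jacobi fields for which Lemma \ref{l:jacobi} is almost an equality, and then assemble a surface from them. Fix $\Phi_1,\dots,\Phi_n$. A \emph{profile} is a smooth convex function $j:[0,\infty)\to(0,\infty)$ such that $j'=-1$ near $0$, $j'=0$ for large $t$, and $\Phi_i(\max j''/j)<\infty$ for all $i$. Put
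\[
I_\Phi(j)=\int_0^\infty\Phi(j''/j)\,j\,dt .
\]
A convex combination of two profiles is a profile, since its quotient $j''/j$ lies between theirs.

\begin{lemma}\label{l:profile}
Let $\Phi=\sum c_i\Phi_i$ with all $c_i>0$, and let $r>0$. The infimum of $I_\Phi(j)+rj(0)$ over all profiles is at most $h(r)$.
\end{lemma}

\begin{proof}
Fix $b,\e>0$. Choosing almost minimizers for $V(bm)$ at the right endpoints of a fine partition of $[0,1]$, we get a positive step function $\kappa(m)$ with $\Phi(\kappa)<\infty$ and
\[
\int_0^1\frac{\Phi(\kappa(m))+bm}{\kappa(m)}\,dm\le\frac1b\int_0^bV(u)\,du+\e .
\]
Let $\psi(m)=\big(\e+2\int_0^mu\,du/\kappa(u)\big)^{1/2}$. The solution of $m'=-\kappa(m)\psi(m)$, $m(0)=1$, reaches $0$ at a finite time $t_1$. On $[0,t_1]$ the function $j=\psi\circ m$ satisfies $j'=-m$ and $j''=qj$, where $q=\kappa\circ m$ is a step function. Using $r\psi(1)\le r^2/(2b)+b\psi(1)^2/2$ we obtain
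\begin{align*}
\int_0^{t_1}\Phi(q)j\,dt+rj(0)&=\int_0^1\frac{\Phi(\kappa)}\kappa\,dm+r\psi(1)\\
&\le\frac1b\Big(\frac{r^2}2+\int_0^bV(u)\,du\Big)+\e+\frac{b\e}2 .
\end{align*}
Approximate $q$ in $L^1$ by a smooth $\tilde q$ with $0\le\tilde q\le q$ and compact support in $(0,t_1)$. Solve $\tilde j''=\tilde q\tilde j$ with $\tilde j=j(t_1)$ on $[t_1,\infty)$. Then $\tilde j$ is $C^1$-close to $j$ on $[0,t_1]$, and $\Phi(\tilde q)\le\Phi(q)$. So the profile $\tilde j/|\tilde j'(0)|$ satisfies the same estimate up to an arbitrarily small error. Let $\e\to0$ and minimize over $b$.
\end{proof}

A \emph{pattern} is a finite partition of $[0,\pi/2]$ into intervals, each carrying a profile and one of the labels $X$, $Y$. The first interval has label $X$ and the last has label $Y$. We write $j_\theta$ for the profile at $\theta$, and $X$, $Y$ for the unions of the intervals with these labels. The \emph{value} of the pattern is $(x,y,e_1,\dots,e_n)$, where
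\begin{equation}\label{eq:value}
x=\int_X\frac{j_\theta(0)}{\cos\theta}\,d\theta,\qquad y=\int_Y\frac{j_\theta(0)}{\sin\theta}\,d\theta,\qquad e_i=\int_0^{\pi/2}I_{\Phi_i}(j_\theta)\,d\theta .
\end{equation}

\begin{lemma}\label{l:pattern}
Under the hypotheses of Theorem \ref{t:c} there is a pattern with $2x<\ell'$, $y<d$ and $2e_i<E_i'$ for all $i$.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset[0,\infty)^{n+2}$ be the closure of the set of values. Alternating between two patterns on the cells of a fine equipartition gives a value close to the mean of their values. Hence $\mathcal V$ is convex, and $\mathcal V^+=\mathcal V+[0,\infty)^{n+2}$ is closed and convex. It suffices to show that $\mathcal V^+$ contains $(\ell/2,w^*,E_1/2,\dots,E_n/2)$.

If not, a separating hyperplane provides $\la,\mu,c_i\ge0$ with
\begin{equation}\label{eq:sep}
\frac{\la\ell}2+\mu w^*+\frac12\sum c_iE_i<\inf_{\mathcal V}\Big(\la x+\mu y+\sum c_ie_i\Big).
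\end{equation}
Increasing the coefficients slightly, we may assume that all are positive. Let $\Phi=\sum c_i\Phi_i$ and $r(\theta)=\min\{\la/\cos\theta,\mu/\sin\theta\}$. Take $X=[0,a]$ and $Y=(a,\pi/2]$ with $\tan a=\mu/\la$. For such patterns
\[
\la x+\mu y+\sum c_ie_i=\int_0^{\pi/2}\big(I_\Phi(j_\theta)+r(\theta)j_\theta(0)\big)\,d\theta .
\]
By Lemma \ref{l:profile}, the continuity of $r$ and $h$, and compactness, we can choose a step function $\theta\mapsto j_\theta$ for which the integrand exceeds $h(r(\theta))$ by arbitrarily little. So the right side of \eqref{eq:sep} is at most $H(\la,\mu)$. By \eqref{eq:w} this gives $w_\Phi(\ell,\sum c_iE_i)>w^*$, a contradiction.
\end{proof}

\begin{proposition}\label{p:bigon}
Under the hypotheses of Theorem \ref{t:c} there is a right-angled surface $B\cong\mathbb S^1\times[0,\infty)$ with two sides $c$, $g$ and the following properties.
\begin{enumerate}
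\item $L(c)=2x<\ell'$, $L(g)=2y<2d$, and $\cE_{\Phi_i}(B)<E_i'$ for all $i$.
\item $K\le0$ on $B$. The metric is flat near $\partial B$ and is a product outside a compact set.
\item The point of $g$ at arc length $v\le y$ from a corner has distance $v$ from $c$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take the pattern of Lemma \ref{l:pattern}. Moving the intervals labelled $X$ to the left and the others to the right does not increase $x$ or $y$ and preserves the $e_i$. We may thus assume that $X=[0,a]$ with $0<a<\pi/2$. Put $\vartheta=\theta$ on $X$ and $\vartheta=\theta-\pi/2$ on $Y$.

Next we smooth the family $j_\theta$. Fix a profile $j$. On a short interval about $a$, replace $j_\theta$ by the translate $j(\,\cdot+\sigma(\theta))$, where
\[
\sigma(\theta)=j(0)\Big(1-\frac{\cos a}{\cos\theta}\Big)\quad(\theta\le a),\qquad
\sigma(\theta)=j(0)\Big(1-\frac{\sin a}{\sin\theta}\Big)\quad(\theta\ge a).
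\]
As $\sigma\ge0$ is small, these translates are profiles. They satisfy $j_\theta(0)=j(0)-\sigma(\theta)$, and hence $\sigma'=-j_\theta(0)\tan\vartheta$. Remove all jumps of $\theta\mapsto j_\theta$ by smooth convex interpolation on short intervals. The integrands in \eqref{eq:value} stay uniformly bounded, so the inequalities of Lemma \ref{l:pattern} persist if all these intervals are short enough. The family is now smooth on $[0,a]$ and on $[a,\pi/2]$, and constant near $0$ and $\pi/2$.

Let $t_0(\theta)$ be continuous with $t_0'=-j_\theta(0)\tan\vartheta$ and $t_0(a)=0$. On
\[
W=\{(t,\theta)\mid 0\le\theta\le\pi/2,\ t\ge t_0(\theta)\}
\]
consider the metric
\[
dt^2+J(t,\theta)^2d\theta^2,\qquad J(t,\theta)=j_\theta(t-t_0(\theta)).
\]
Near $\theta=a$ we have $t_0=\sigma$ and $J=j(t)$, so the metric is smooth. Its curvature is $-j_\theta''/j_\theta\le0$, and $\cE_{\Phi_i}(W)=e_i$. For large $t$ it is a product.

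Near the curve $t=t_0(\theta)$ we have $J=\phi(\theta)-t$, where $\phi=j_\theta(0)+t_0$. There the map
\[
(t,\theta)\mapsto\int_0^\theta i\phi(u)e^{iu}\,du-te^{i\theta}
\]
is a local isometry to the Euclidean plane $\mathbb C$. The image of the curve has velocity
\[
j_\theta(0)\,e^{i\theta}(i+\tan\vartheta)=\frac{j_\theta(0)}{\cos\vartheta}\,ie^{i(\theta-\vartheta)},
\]
and the domain lies to its left. So the curve consists of two geodesic arcs, of lengths $x$ and $y$, with inner angle $\pi/2$. They are orthogonal to the geodesic rays $\theta=0$ and $\theta=\pi/2$, respectively.

Let $B$ be the double of $W$ along these two rays. Near each ray $J$ is a smooth even function of $\vartheta$, so $B$ is smooth and satisfies (1) and (2). The quadrilateral $W$ is complete and simply connected, with convex boundary and $K\le0$. Hence a geodesic orthogonal to a side of $W$ realizes the distance to that side. The folding map $B\to W$ does not increase distances, which proves (3).
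\end{proof}

\begin{proof}[Proof of Theorem \ref{t:c}]
We attach to $B$ a disk that contains a small ``cactus arm'' in the sense of \cite[Section 7]{BR}. Let $\delta=\ell'-2x$. In the flat rectangle $[0,\delta]\times[0,y]$ identify $(u,y)$ with $(\delta-u,y)$. The result is a disk with one cone point, of angle $\pi$, at $(\delta/2,y)$. The two vertical edges form a geodesic of length $2y$, which we glue to the side $g$ of $B$. We obtain a surface $F$, smooth away from the cone point, whose boundary $\g$ is a closed geodesic of length $\ell'$ with a flat neighborhood.

By (3), the height on the rectangle and the distance to $c$ on $B$ fit together to a $1$-Lipschitz function, which is therefore $\rho=\dist(\cdot,\g)$. In particular $\rho\le y$ on $g$, and $\rho(q)=y$ at the point $q=(\delta/4,y)$.

Multiply the metric by $1+\e\zeta$, where $\zeta\ge0$ is a smooth bump function supported close to $q$ with $\zeta(q)>0$. Now $\rho(q)>y$. The new curvature is $O(\e)$, and $\Phi_i(\kappa)\to0$ as $\kappa\to0$, so $\cE_{\Phi_i}<E_i'$ still holds for small $\e$. Then round off the cone point with nonnegative curvature, in a disk so small that $\rho(q)>y$ persists. Neither change affects the inequality $\rho\le y$ on $g$.

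Attach a flat half-cylinder along $\g$. This gives a complete cylinder $S$ on which $\g$ is admissible. For $y<t<\rho(q)$ we have $\g\cup g\subset C(t)\subset S\setminus\{q\}$. The graph $\g\cup g$ carries all of $H_1(S\setminus\{q\})\cong\mathbb Z^2$, so $C(t)$ is not an annulus. Therefore $d_\g\le y<d$.

Finally, suppose that all $\Phi_i(\kappa)=o(\kappa)$. Cut a given closed surface of negative Euler characteristic along a two-sided nonseparating simple closed curve. Give the resulting surface $S'$ a metric that is a product near the boundary. After scaling lengths by a large factor $\Lambda$, its curvature integrals are $O(\Lambda^2\Phi_i(\mathrm{const}/\Lambda^2))$, hence arbitrarily small. Truncate the two flat ends of $S$ far from $\g$. Join them to $S'$ by necks $dt^2+f(t/\Lambda')^2d\varphi^2$, $0\le t\le\Lambda'$, where $f$ interpolates between the two radii and is constant near $0$ and $1$. The integrals over the necks tend to $0$ as $\Lambda'\to\infty$. With the appropriate gluing orientations we get the given closed surface, and the sets $C(t)$ used above are unchanged.
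\end{proof}

Instead of attaching the half-cylinder, one may identify opposite points of $\partial F$. Thus Theorem \ref{t:b} is also optimal for one-sided geodesics.

\section{Improvements of Theorems \ref{t:a} and \ref{t:b}}\label{s:impr}

The examples above need positive curvature. Without it, twice as much negative curvature is required to produce the same width.

\begin{theorem}
If $K\le0$ in Theorem \ref{t:b}, then $d_\g\ge w_\Phi(\ell(\g),E/2)$. Conversely, for $\ell'>\ell$, $E'>E$ and $d>w_\Phi(\ell,E/2)$ there is a complete once-punctured torus $S$ with $K\le0$ and $\cE_\Phi(S)\le E'$, carrying an admissible geodesic with $L(\g)=\ell'$ and $d_\g\le d$.
\end{theorem}

\begin{proof}
Return to the proof of Proposition \ref{p:arc}, with both boundary lengths equal to $\ell=\ell(\g)$. By Gauss--Bonnet a right-angled bigon bounds no disk with $K\le0$. So in Case 1 inequality \eqref{eq:case1} holds for both pieces, and adding gives \eqref{eq:case2}. Both \eqref{eq:case2} and \eqref{eq:case3} with $\la'=\la$ imply $L(g)\ge2w_\Phi(\ell,E/2)$. Now argue as for \eqref{eq:dF}.

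For the converse apply Proposition \ref{p:bigon} with $n=1$, $E_1=E/2$ and $E_1'=E'/2$. The connected double cover of $B$ has four sides, of lengths $2x,2y,2x,2y$. Identifying opposite sides gives a smooth once-punctured torus, with closed geodesics $\g$ and $\eta$ of lengths $2x$ and $2y$ that cross once, orthogonally. Insert a flat cylinder along $\eta$ to make $L(\g)=\ell'$. For $t>y$ the set $C(t)$ contains two closed curves crossing exactly once, so it is not an annulus.
\end{proof}

On compact surfaces \eqref{eq:old} is strict \cite{Bu}. We close by deciding when it is strict on complete surfaces. The conformal deformation in the proof is modelled on the Ahlfors--Schwarz lemma.

\begin{theorem}
Let $\g$ be an admissible geodesic on a complete surface $S$ with $K\ge-k^2$, $k>0$. Then
\[
\sinh\Big(\frac k2\,\ell(\g)\Big)\sinh(kd_\g)=1
\]
if and only if $K\equiv-k^2$ and $S_\g$ is a Y-piece with two boundary geodesics and one cusp.
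\end{theorem}

\begin{proof}
We may take $k=1$. Use the gauge $(\kappa-1)_+$ with $E=0$. Then $w(\ell)=w_\Phi(\ell,0)$ is given by $\sinh(\ell/2)\sinh w(\ell)=1$ and is strictly decreasing.

Suppose that $d_\g=w(\ell)$, where $\ell=\ell(\g)$. By \eqref{eq:dF} and Lemma \ref{l:arc}, a component $F$ of $S_\g$ contains an orthogonal arc $g$ of length $2w(\ell)$. Cases 1 and 2 in the proof of Proposition \ref{p:arc} give a strictly larger length. Hence $F=S_\g$, and $g$ joins its two boundary components.

Assume that $K>-1$ somewhere. Choose a smooth $f\ge0$, $f\not\equiv0$, with compact support in $\{K>-1\}\setminus\partial F$. Let $u\in H^1(F)$ solve $\Delta u-2u=-f$ with Neumann boundary conditions. It is smooth, and the maximum principle and Hopf's lemma give $0<u\le\frac12\max f$. For small $\e>0$ we have $K-\e f\ge-1$. The metric $e^{-2\e u}ds^2$ on $F$ is then complete, has geodesic boundary, and has curvature
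\[
e^{2\e u}(K-\e f+2\e u)\ge-e^{2\e u}(1-2\e u)\ge-1 .
\]
In this metric both boundary curves are shorter than $\ell$, and their distance is less than $2w(\ell)$. This contradicts Proposition \ref{p:arc}. Thus $K\equiv-1$.

Let $\sigma$ be the third boundary curve of a regular neighborhood of $\partial F\cup g$. Its holonomy is a product of two translations of length $\ell$ whose axes are at distance $L(g)$, and so is not the identity. By the usual trace formula for a Y-piece, half its trace is, up to sign,
\begin{equation}\label{eq:trace}
\sinh^2(\ell/2)\cosh L(g)-\cosh^2(\ell/2)=2\sinh^2(\ell/2)\sinh^2(L(g)/2)-1 .
\end{equation}
This equals $1$. Hence the holonomy is parabolic, the simple curve $\sigma$ bounds a cusp, and $F$ is as stated.

Conversely, in such a Y-piece \eqref{eq:trace} shows that the simple common perpendicular of the boundary geodesics has length $2w(\ell)$. For $t>w(\ell)$ the set $C(t)$ therefore contains a closed curve crossing $\g$ exactly once. So $d_\g\le w(\ell)$, and Theorem \ref{t:a} gives equality.
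\end{proof}

\end{document}
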